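\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\R{\mathbb R}\def\C{\mathbb C}\def\D{\Delta}\def\G{\Gamma}
\def\g{\mathfrak g}\def\n{\mathfrak n}\def\kk{\mathfrak k}\def\h{\mathfrak h}
\def\p{\mathfrak p}\def\q{\mathfrak q}\def\m{\mathfrak m}
\def\dd{\mathfrak d}\def\f{\mathfrak f}
\def\cT{\mathcal T}\def\cS{\mathcal S}\def\cE{\mathcal E}
\def\cI{\mathcal I}\def\cB{\mathcal B}\def\cV{\mathcal V}
\def\Bt{\tilde B}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\aff}{aff}\DeclareMathOperator{\ann}{ann}

\title{\sc Singular reduction by nonclosed groups\\ and arbitrary convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

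\begin{document}
\maketitle

\begin{abstract}
We prove that the symplectic quotient by any connected Lie group of isometries is stratified by symplectic quasifolds. The group need not be closed or abelian, and the zero level of the moment mapping may be singular. The same holds for every Lie subgroup of a torus and, more generally, for every Lie subgroup containing the commutators of a group that acts properly. The forms on the strata are restrictions of one global form, and the local models are twisted symplectic products. Battaglia's stratification of the spaces associated with an arbitrary convex polytope is a special case. For those spaces we also prove that de Rham intersection cohomology is the combinatorial intersection cohomology of the polytope, with the symplectic class acting as the Lefschetz operator.
\end{abstract}

{\small 2020 \textit{Mathematics Subject Classification.} Primary: 53D20. Secondary: 58A35, 55N33, 52B05.}

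\section*{Introduction}

Delzant \cite{D} obtains the symplectic toric manifold of a polytope by reducing $\C^d$ with respect to a closed subgroup $N$ of the torus $T^d$. For a simple polytope that is not rational, Prato \cite{P} carries out the same reduction with a nonclosed subgroup. The quotient is a \emph{quasifold}, a space that looks locally like $\R^k$ divided by a countable group. In \cite{B}, announced in \cite{BP}, Battaglia removes the assumption of simplicity. The zero level of the moment mapping is then singular, and her main theorem \cite[Theorem~6.4]{B} says that the quotient is \emph{stratified by quasifolds}. Her proof works in coordinates read off from the polytope. The general theory of singular reduction, due to Sjamaar--Lerman \cite{SL} and Bates--Lerman \cite{BaL}, requires a proper action, and \cite[Remark~6.6]{B} points out that it does not appear to extend to this situation.

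We show here that the stratification has nothing to do with polytopes, or with $\C^d$, or with commutativity of $N$. Let a Lie group $G$ act properly and symplectically on a symplectic manifold. Let $N\subset G$ be a Lie subgroup, not necessarily closed, that contains the commutators of $G$ and has a $G$-equivariant moment mapping $\Psi$. We prove that \emph{$M=\Psi^{-1}(0)/N$ is always stratified by symplectic quasifolds} (Theorem~\ref{main}). This covers every connected group of isometries, every Lie subgroup of a torus, and every proper action. The conclusion is also sharper than the one in \cite{B}. The forms on the strata come from a single $2$-form on $M$, as suggested in \cite[Remark~6.7]{B}, and the local product structure respects this form. The idea is to use the slice theorem for $G$ and then to unwind the abelian group $G/N$ along a whole $G$-orbit. What remains of $N$ is a stabilizer acting linearly and a countable group of translations.

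We then return to polytopes. The cohomology of the spaces of \cite{B} is raised as a question there and in \cite{B3}. The natural object to compare with is the combinatorial intersection cohomology of Barthel--Brasselet--Fieseler--Kaup \cite{BBFK} and Bressler--Lunts \cite{BrL}, which is defined without any underlying space and for which Karu \cite{Ka} proved the Hard Lefschetz theorem. We prove that \emph{for every convex polytope, the de Rham intersection cohomology of $M$ is the combinatorial one, and the symplectic class acts as the Lefschetz operator} (Theorem~\ref{ih}). The proof uses Karu's theorem and does not give a new proof of it.

As far as we know, the closest results obtained since \cite{B} are the following. The complex counterpart of \cite{B} is constructed in \cite{B2}; see the survey \cite{BP2}. Hoffman and Sjamaar \cite{HS} reduce by stacky groups under regularity assumptions. Lin and Miyamoto \cite{LM} show that leaf spaces of regular Killing foliations on complete manifolds are quasifolds. Barbieri, Watts and Ziegler \cite{BWZ} construct a global reduced form for actions that are proper, locally free or strict, and leave the general case open; we adapt their approach to the proper case. The cohomology is known for simplicial fans, by Battaglia--Zaffran \cite{BZ} and Ishida--Krutowski--Panov \cite{IKP}, and for rational fans \cite{BBFK0}. Our strategy in the cohomological part, namely to recognize equivariant intersection cohomology as a minimal extension sheaf, is the one of \cite{BBFK0}.

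Sections 1 and 2 contain the definitions. Section 3 introduces the quotients and two examples, and Section 4 fixes the notation at a point. The strata are described in Section 5 and the way they fit together in Section 6. Section 7 treats intersection cohomology and completes the examples.

\section{Preliminaries on quasifolds}

Manifolds and Lie groups are second countable. A Lie subgroup is an injectively immersed one, so it has countably many components but need not be closed. All our spaces have the form $Z/N$, where $N$ acts on a manifold and $Z$ is an invariant subset. They carry the quotient topology and the subquotient diffeology \cite{IZ}, which we recall.

\begin{defn}[Plot, isomorphism, form]
A \emph{plot} of $Z$ is a smooth mapping from an open subset of some $\R^k$ to the ambient manifold, with values in $Z$. A plot of $Z/N$ is a mapping that lifts locally to plots of $Z$. A mapping is \emph{smooth} if it takes plots to plots. An \emph{isomorphism} is a homeomorphism that is smooth in both directions. A \emph{form} assigns to each plot a differential form on its domain, compatibly with reparametrizations.
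\end{defn}

Thus a form on $Z$ descends to $Z/N$, necessarily in a unique way, exactly when it takes the same value on any two plots with the same projection.

\begin{defn}[Model, quasifold]\label{model}
A \emph{model} is a quotient $\Bt/\G$, where $\Bt\subset\R^k$ is open and convex, $\G$ is a countable group of affine transformations preserving $\Bt$, and the set where $\G$ acts freely is connected and dense. A \emph{quasifold} is a space locally isomorphic to models. A closed $2$-form on it is \emph{symplectic} if its pullbacks to the sets $\Bt$ are nondegenerate.
\end{defn}

\begin{remark}
This is the definition of Iglesias-Zemmour and Prato \cite{IZP}, with the conditions on models imposed in \cite{P,B} added. By \cite[\S\S3--4]{IZP}, a change of charts lifts locally to diffeomorphisms, uniquely up to the group of the target model. The germs of lifts therefore form a covering, and on each component of an overlap they give a diffeomorphism of universal covers. This is the compatibility required in \cite{P,B}.
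\end{remark}

\section{Stratifications by quasifolds}

The next two definitions are those of \cite[Section~2]{B}, except that we allow noncompact and disconnected spaces.

\begin{defn}
A \emph{decomposition by quasifolds} is a locally finite partition into locally closed connected quasifolds, the \emph{pieces}, such that a piece meeting the closure of another is contained in that closure. The open pieces are called \emph{regular} and are required to have dense union. The others are called \emph{singular}.
\end{defn}

For a compact decomposed space $L$, let $C(L)$ be $[0,1)\times L$ with $\{0\}\times L$ collapsed to a point. The product $\Bt\times C(L)$ is decomposed into $\Bt\times\{\text{vertex}\}$ and the sets $\Bt\times(0,1)\times\cS$, where $\cS$ runs over the pieces of $L$.

\begin{defn}\label{strat}
A decomposition is a \emph{stratification by quasifolds} if for every point $t$ of a singular piece $\cT$ there are:
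\begin{enumerate}
\item[(i)] a model $\Bt/\G$ of $\cT$ around $t$, with $\G$ acting freely;
\item[(ii)] a compact space $L$ of lower dimension, the \emph{link}, itself stratified by quasifolds, with an action of $\G$ preserving its decomposition;
\item[(iii)] a homeomorphism $h$ from $(\Bt\times C(L))/\G$ onto an open neighborhood $U$ of $t$, which maps each piece isomorphically onto a component of the intersection of $U$ with a piece.
\end{enumerate}
\end{defn}

\section{The construction}

Our sign convention for moment mappings is $d\Psi^\xi=-\iota_\xi\omega$.

\begin{defn}[Reduction datum]
A \emph{reduction datum} $(P,G,N,\Psi)$ consists of a symplectic manifold $(P,\omega)$, a Lie group $G$ acting properly and symplectically on $P$, a Lie subgroup $N\subset G$ containing all commutators of $G$, and a $G$-equivariant moment mapping $\Psi\colon P\to\n^*$ for $N$. We set
\[ Z=\Psi^{-1}(0),\qquad M=Z/N,\qquad D=G/N. \]
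\end{defn}

The subgroup $N$ is normal, $D$ is abelian, and $Z$ is $G$-invariant. The action of $G$ is not assumed to be Hamiltonian.

\begin{prop}\label{classes}
A Hamiltonian action of $N$ with equivariant moment mapping belongs to a reduction datum in each of the following cases:
\begin{enumerate}
\item[(i)] the action is proper;
\item[(ii)] $N$ is a Lie subgroup of a torus that acts on $P$;
\item[(iii)] $N$ and $P$ are connected, and $N$ acts effectively and preserves a Riemannian metric.
\end{enumerate}
\end{prop}

\begin{proof}
In (i) take $G=N$. In (ii) let $G$ be the closure of $N$ in the torus. In (iii) let $G$ be its closure in the isometry group, which is a Lie group acting properly. By continuity $G$ preserves $\omega$ and $\n$, and $\Psi$ is $G$-equivariant. Only the commutator condition in (iii) remains. Since $\n$ is an ideal and $N$ is connected, $N$ acts trivially on $\g/\n$, and hence so does $G$. Thus $[\g,\g]\subset\n$, and the commutators of the connected group $G$ lie in $N$.
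\end{proof}

\begin{example}[Convex polytopes]\label{poly}
Let $\dd$ be a real vector space of dimension $n$. Let $\D\subset\dd^*$ be an $n$-dimensional convex polytope with $d$ facets, defined by
\[ \ell_j(\mu)=\langle\mu,X_j\rangle-\lambda_j\ge0,\qquad j=1,\dots,d. \]
Let $Q\subset\dd$ be a quasilattice (a finitely generated spanning subgroup) containing the $X_j$. The mapping $\pi\colon\R^d\to\dd$, $e_j\mapsto X_j$, induces a homomorphism $T^d\to\dd/Q$; let $N$ be its kernel. Take $P=\C^d$ with $\omega=\sum d|z_j|^2\wedge d\varphi_j$, where $\varphi_j=\arg z_j/2\pi$. Take $G=T^d$, and let $\Psi$ be the restriction to $\n$ of $\sum(|z_j|^2+\lambda_j)e_j^*$. Then
\[ Z=\{z\in\C^d : |z_j|^2=\ell_j(\mu)\text{ for all $j$, for some }\mu\in\D\}, \]
and we write $\Phi(z)=\mu$. The quotients $M$ are the spaces of \cite{B}. Faces are taken relatively open, and $I_F$ is the set of $j$ with $\ell_j=0$ on $F$. A face $F$ is \emph{singular} if the vectors $X_j$, $j\in I_F$, are linearly dependent.
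\end{example}

\begin{example}[A Grassmannian]\label{grass}
Let $P$ be the Grassmannian of planes in $\C^4$ and let $G=T^4$. Choose rationally independent numbers $a_1<a_2<a_3<a_4$, and let $N\cong\R$ be the dense subgroup with direction $(a_1,\dots,a_4)$. For a plane with orthogonal projector $\Pi$ set $\Psi=\sum_j a_j\Pi_{jj}-a_1-a_4$. The action on $Z$ is neither proper nor locally free.
\end{example}

\section{Notation}

Fix a reduction datum and a point $x\in Z$. The stabilizer $K=G_x$ is compact. The group $H=N_x=N\cap K$ has Lie algebra $\h=\n\cap\kk$ and need not be closed in $K$. Choose $K$-invariant splittings
\[ \n=\h\oplus\q,\qquad \g=\kk\oplus\q\oplus\p . \]
We shall see in Lemma~\ref{group} that $K$ fixes $\p$ pointwise.

The form $\chi(\xi,\eta)=\omega_x(\xi\cdot x,\eta\cdot x)$ on $\g$ has $\kk$ in its kernel. It also has $\n$ in its kernel, because $\Psi$ vanishes on $G\cdot x$. Write $\p=\p_0\oplus\p_1$, where $\p_0$ is the kernel of $\chi|_\p$, and put $\m=\q\oplus\p_0$. Functionals on a summand of $\g=\kk\oplus\q\oplus\p_0\oplus\p_1$ are extended by zero on the other summands.

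The space $V=(\g\cdot x)^\omega/(\m\cdot x)$ is a symplectic $K$-module. Give it an invariant compatible Hermitian structure and split it orthogonally as $V=V^K\oplus W$. Its moment mapping $J_\kk^\kappa(v)=\frac12\omega_V(v,\kappa v)$ depends only on the component in $W$. Let $J\colon W\to\h^*$ be the moment mapping obtained by restriction to $\h$. Notice that $(W,K,H,J)$ is again a reduction datum. Set
\[ E=\p_0^*\oplus V^K,\qquad \Bt=\p\times B,\qquad Y=\{w\in J^{-1}(0):|w|<\epsilon\}, \]
where $B$ is a small open ball about $0$ in $E$ and $\epsilon>0$ is small. The space $\p\times E$, with coordinates $(p,\mu,v)$, has the constant symplectic form $\omega_0=d\langle\mu,dp\rangle+\chi|_\p+\omega_{V^K}$. Finally let
\[ \Lambda=\{(a,k)\in\p\times K:\exp(a)k\in N\},\qquad (a,k)\cdot(p,b,w)=(p+a,b,kw), \]
and let $\G$ be the projection of $\Lambda$ to $\p$.

\section{The stratification}

Call $y\in Z$ \emph{regular} if $\dim N_{y'}$ is constant for $y'\in Z$ near $y$, and \emph{singular} otherwise. The regular points form an open $G$-invariant set. This set is dense, because $\dim N_y$ is upper semicontinuous and attains its minimum on every nonempty open set. The \emph{type} of a singular point $y$ is the pair formed by the dimension and the number of components of $G_y$. All regular points are declared to have one further type. The \emph{pieces} of $M$ are the connected components of the images of the sets of constant type.

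\begin{thm}[Quasifold structure of strata]\label{pieces}
Every piece of $M$ is a locally closed quasifold. If $x$ is singular, its piece is modelled near $[x]$ on $\Bt/\G$, where $\G$ acts by translations.
\end{thm}

The proof rests on two lemmas. The first confines the failure of $N$ to be closed to the groups $H$ and $\G$. It plays the role that \cite[Lemma~5.4]{B} plays for polytopes. We write $\theta=g^{-1}dg$ for the Maurer--Cartan form of $G$.

\begin{lemma}[The group $N$]\label{group}
\begin{enumerate}
\item[(i)] $G$ acts trivially on $\g/\n$, and $K$ fixes $\p$ pointwise. Moreover $\exp^*\theta\equiv d\xi$ modulo $\n$, and $\xi\mapsto\exp(\xi)N$ is a homomorphism $\g\to D$.
\item[(ii)] The mapping $m\colon N\times\p\times K\to G$, $(n,p,k)\mapsto n\exp(p)k$, is a submersion onto an open subgroup $G_1$.
\item[(iii)] $\Lambda$ is a subgroup of $\p\times K$, it is an extension of $\G$ by $H$, and $\G$ is countable.
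\end{enumerate}
\end{lemma}

\begin{proof}
(i) The curve $g\exp(t\xi)g^{-1}\exp(-t\xi)$ lies in $N$. It is smooth as a curve in $N$, since $N$ has countably many components. So its derivative $\Ad_g\xi-\xi$ at $0$ lies in $\n$. For $k\in K$ and $p\in\p$ we get $\Ad_kp-p\in\p\cap\n=0$. Next,
\[ \exp^*\theta=\int_0^1\Ad_{\exp(-s\xi)}d\xi\,ds\equiv d\xi , \]
and left logarithmic derivatives are additive modulo $\n$ under pointwise products. Hence the curve $\exp(t(\xi+\eta))\exp(-t\eta)\exp(-t\xi)$ has logarithmic derivative in $\n$, and it stays in $N$.

(ii) By (i), $m^*\theta\equiv dp+k^{-1}dk$ modulo $\n$, and the variations of $n$ fill out $\n$. So $m$ is a submersion. Its image is the preimage of a subgroup of the abelian group $D$.

(iii) The set $\Lambda$ is the kernel of the homomorphism $\p\times K\to D$, $(a,k)\mapsto\exp(a)kN$. Its elements with $a=0$ form $H$. On the manifold $m^{-1}(1)$ the form $dp+k^{-1}dk$ takes values in $\n$. Since $\p\cap(\n+\kk)=0$, the function $p$ is locally constant there. This manifold has countably many components, and the set of values of $p$ on it is $\G$.
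\end{proof}

\begin{lemma}[Normal form]\label{normal}
For $B$ and $\epsilon$ small the following hold.
\begin{enumerate}
\item[(i)] A $G$-invariant open neighborhood of $x$ in $Z$ is equivariantly isomorphic to $G\times_K(B\times Y)$, with $x=[1,0,0]$. The type of $[g,b,w]$ is the type of $w$ for the datum $(W,K,H,J)$.
\item[(ii)] The mapping $\tau(p,b,w)=[\exp p,b,w]$ induces an isomorphism of $(\Bt\times Y)/\Lambda$ onto an open neighborhood $U$ of $[x]$ in $M$. Every plot of $Z$ lying over $U$ is locally of the form $n\cdot(\tau\circ c)$, with $n$ a plot of $N$ and $c$ a plot of $\Bt\times Y$.
\item[(iii)] On $\Bt\times Y$ we have $\tau^*\omega=\omega_0+\omega_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(a) The tube.} We use the Marle--Guillemin--Sternberg model, in the version that allows nonisotropic orbits \cite[Chapter~7]{OR}. On $G\times\m^*\times V$, with coordinates $(g,\mu,v)$, put
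\[ \nu=\mu+J_\kk(v)\in\g^*,\qquad \beta=\langle\nu,\theta\rangle+\tfrac12\omega_V(v,dv),\qquad \Omega=d\beta+\chi^L . \]
Here $\chi^L$ is the pullback of $\omega$ by $g\mapsto gx$, that is, the left-invariant extension of $\chi$. Let $K$ act by $(gk^{-1},k\mu,kv)$. Then $\beta$ is invariant, and its value on $\kappa\in\kk$ is $-J_\kk^\kappa+J_\kk^\kappa=0$. So $\Omega$ descends to a closed $G$-invariant form on $G\times_K(\m^*\times V)$.

At $[1,0,0]$ this form is the orthogonal sum of $\chi|_{\p_1}$, the canonical form on $\m\oplus\m^*$, and $\omega_V$. The symplectic $K$-module $T_xP$ has the same decomposition. Indeed, lift $V$ invariantly to $(\g\cdot x)^\omega$. In the orthogonal of $\p_1\cdot x\oplus V$ the subspace $\m\cdot x$ is Lagrangian, and it has an invariant Lagrangian complement.

The slice theorem now identifies a neighborhood of the zero section with a neighborhood of $G\cdot x$, so that $\Omega$ and $\omega$ agree at the points of the orbit. For a proper action, two invariant symplectic forms that agree at the points of an orbit are related near it by an equivariant diffeomorphism fixing the orbit \cite{BaL,OR}. We may therefore assume $\omega=\Omega$ on a tube whose fibre is a product of balls in $E$, $\q^*$ and $W$.

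\emph{(b) The zero level.} For $\xi\in\n$ we have $\iota_\xi\chi^L=0$. Hence $\beta(\xi)=\langle\nu,\Ad_{g^{-1}}\xi\rangle$ is a Hamiltonian for $\xi$. It equals $\Psi^\xi$, since both vanish on the zero section and the fibres are connected. Thus $Z$ is given by $\nu|_\n=0$, that is, by $\mu|_\q=0$ and $J(w)=0$. The stabilizers of $[g,b,w]$ in $G$ and in $N$ are $gK_wg^{-1}$ and $gH_wg^{-1}$. This proves (i).

\emph{(c) The quotient.} Let $U$ be the image in $M$ of the open $N$-invariant set $G_1\times_K(B\times Y)$. We have
\[ [n\exp(p)k,b,w]=n\cdot\tau(p,b,kw). \]
By Lemma~\ref{group}(ii), the mapping $(n,p,b,w)\mapsto n\cdot\tau(p,b,w)$ onto this set is therefore open, and plots lift locally through it.

Two points $\tau(p,b,w)$ and $\tau(p',b',w')$ lie in the same $N$-orbit if and only if there is $k\in K$ with $b'=b$, $w'=kw$ and $\exp(p')k\in N\exp(p)$. Since $D$ is abelian, the last condition says that $(p'-p,k)\in\Lambda$. So the induced mapping $(\Bt\times Y)/\Lambda\to U$ is bijective, continuous, open, and smooth in both directions. This proves (ii).

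\emph{(d) The form.} Along a plot of $\Bt\times Y$ the functional $\nu$ annihilates $\n$. Lemma~\ref{group}(i) then gives $\langle\nu,\exp^*\theta\rangle=\langle\mu,dp\rangle$ and $\exp^*\chi^L=\chi|_\p$. Substituting in $\Omega$ proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pieces}]
\emph{Part I: Regular points.} The set $J^{-1}(0)$ is a cone containing the fixed subspace $W^\h$. By Lemma~\ref{normal}(i), $x$ is regular exactly when $J^{-1}(0)=W^\h$. In that case $Y$ is a ball in the complex subspace $W^\h$, and every point of $U$ is regular. The identity component $H^0$ acts trivially on $\Bt\times Y$, so $\Lambda$ acts through a countable group of affine transformations.

A nontrivial transformation $(p,b,w)\mapsto(p+a,b,kw)$ has no fixed points if $a\ne0$. If $a=0$, its fixed set has codimension at least two. In a convex open set, the complement of countably many affine subspaces of codimension at least two is dense. It is also path connected: join two of its points by a broken line through a generic third point. Hence $U$ is a model.

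\emph{Part II: Singular points.} A closed subgroup of $K$ with the same dimension and number of components is $K$ itself, and $W^K=0$. So if $x$ is singular, the points of $U$ having its type are those with $w=0$. They form the closed connected subset $\Bt/\G$ of $U$. The group $\G$ acts by translations, and so this is a model.

In both cases the set of points with the type of $x$ meets $U$ in a connected model that is closed in $U$. Its components are therefore open in it, locally closed in $M$, and quasifolds.
\end{proof}

\begin{thm}[Symplectic structure]\label{form}
There is a unique closed $2$-form $\omega_M$ on $M$ whose pullback to $Z$ is the restriction of $\omega$. It is symplectic on every piece.
\end{thm}

\begin{proof}
For $\xi\in\n$ the form $\iota_\xi\omega=-d\Psi^\xi$ vanishes on all plots of $Z$. Hence, if $f$ is a plot of $Z$ and $n$ is a plot of $N$ with the same domain,
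\begin{equation}\label{basic}
(n\cdot f)^*\omega=f^*\omega .
\end{equation}
Let $f,f'$ be plots of $Z$ with the same projection to $M$. There are countably many pieces, each locally closed. By Baire's theorem there is a dense open set on which this projection lies locally in a single model of a single piece.

There, Lemma~\ref{normal} and \eqref{basic} show that $f^*\omega$ and $f'^*\omega$ are the pullbacks of the constant form $\omega_0+\omega_W$ by plots $c,c'$ of the domain of the model. These plots agree pointwise modulo a countable group that preserves the form. By Baire's theorem again, on a dense open set we have locally $c'=\gamma c$ for a fixed $\gamma$. So $f^*\omega=f'^*\omega$ on a dense set, and then everywhere by continuity.

Thus $\omega$ descends. In the models it is $\omega_0$ or $\omega_0+\omega_{W^\h}$, and both are nondegenerate.
\end{proof}

\begin{remark}[The residual action]
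The group $D$ acts smoothly on $M$, preserving $\omega_M$ and the types. Suppose that $\Psi$ is the restriction of an equivariant moment mapping $\Upsilon$ for $G$. On $Z$, the mapping $\Upsilon$ takes values in $(\g/\n)^*$, so it is $G$-invariant by Lemma~\ref{group}(i). It descends to $M$ and is a moment mapping for $D$ on each piece.
\end{remark}

\section{The stratification: local structure}

Let $x$ be singular and let $S$ be the unit sphere of $W$. The candidate link is the nonempty compact space
\[ L=(J^{-1}(0)\cap S)/H. \]
We partition it into the components of the sets of constant type for the datum $(W,K,H,J)$. The group $\G=\Lambda/H$ acts on $L$ through the homomorphism $\G\to K/H$ induced by $(a,k)\mapsto k$. This action preserves types.

\begin{lemma}[Local structure]\label{local}
The mapping $\tau$ induces a homeomorphism $h\colon(\Bt\times C(L))/\G\to U$ with the property required in Definition~\ref{strat}(iii).
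\end{lemma}

\begin{proof}
Dividing first by $H$, we have $U\cong(\Bt\times Y/H)/\G$. The polar coordinate mapping $[0,1)\times(J^{-1}(0)\cap S)\to Y$, $(s,w)\mapsto\epsilon sw$, is proper and onto, hence a quotient mapping. It induces a $\G$-equivariant homeomorphism $C(L)\to Y/H$, which is an isomorphism away from the vertex. Dilations preserve types. By Lemma~\ref{normal}(i), the components of the sets of constant type in $U$ are therefore $\Bt/\G$ and the images of the sets $\Bt\times(0,1)\times\cS$, with $\cS$ a piece of $L$.
\end{proof}

\begin{lemma}[The link of the link]\label{linklink}
Parts (i) and (ii) of Lemma~\ref{normal}, Theorem~\ref{pieces} and Lemma~\ref{local} hold for $L$ in place of $M$, with $B$ a ball in a hyperplane. The module $W'$ that occurs at a point of $L$ satisfies $\dim W'<\dim W$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{normal} to $(W,K,H,J)$ at a point $x'\in J^{-1}(0)\cap S$, and mark the resulting objects with a prime. The squared norm on $W$ is $K$-invariant. In the tube it therefore gives a smooth $K'$-invariant function $\varrho(b,w')$, defined near $0\in E'\times W'$.

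The ray through $x'$ lies in $J^{-1}(0)$ and has constant stabilizer $K'$. So near $x'$ it lies in the set $w'=0$. The derivative of the squared norm along this ray is nonzero, hence $\partial_e\varrho(0,0)\neq0$ for some $e\in E'$. In particular $E'\ne0$ and $\dim W'<\dim W$.

Write $E'=E''\oplus\R e$. By the implicit function theorem, near the origin the set $\varrho=1$ is the graph of a smooth function $s(b'',w')$. By uniqueness, $s$ is $K'$-invariant. After shrinking the balls, the mapping
\[ [k,b'',w']\longmapsto[k,\,b''+s(b'',w')e,\,w'] \]
is an equivariant isomorphism of $K\times_{K'}(B''\times Y')$ onto a neighborhood of $x'$ in $J^{-1}(0)\cap S$. The type of the image point is that of $w'$. This is statement (i). Step (c) of the proof of Lemma~\ref{normal} and the proofs of Theorem~\ref{pieces} and Lemma~\ref{local} use nothing about the tube beyond (i), so they apply without change.
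\end{proof}

\begin{lemma}[Connectedness]\label{conn}
The space $L$ is connected.
\end{lemma}

\begin{proof}
We use Kirwan's theorem \cite{Ki,LMTW}: for a compact connected group acting on a compact connected symplectic manifold, the moment mapping has connected fibres, and its image meets a closed Weyl chamber in a convex set. Apply it to $K^0$ acting on the projective space $\mathbb P(W)$, whose moment mapping $\bar J$ is induced by $J_\kk|_S$. Since $[\kk,\kk]\subset\h$, the subspace $\ann(\h)\subset\kk^*$ consists of fixed points of the coadjoint action, and lies in the closed chamber. So it meets the image of $\bar J$ in a convex set. As $\bar J$ is closed with connected fibres, $\bar J^{-1}(\ann(\h))$ is connected. The set $J^{-1}(0)\cap S$ is a circle bundle over it.
\end{proof}

\begin{thm}[Stratification]\label{main}
For every reduction datum, the pieces form a stratification of $M=\Psi^{-1}(0)/N$ by quasifolds, each of which is symplectic for the global form $\omega_M$. Moreover:
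\begin{enumerate}
\item[(i)] each connected component of $M$ contains exactly one regular piece, which is open and dense in it;
\item[(ii)] the links are connected, and the groups $\G$ act on $\Bt$ by translations;
\item[(iii)] the cone $C(L)$ is a neighborhood of the vertex in the linear quotient $J^{-1}(0)/H$, and $h$ identifies $\omega_M$ with the sum of the constant form $\omega_0$ on $\Bt$ and the reduced form of this quotient.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M'$ be either $M$ or a link. We show that $M'$ is stratified and satisfies (i). By Lemma~\ref{linklink} we can argue by induction on $\dim W$, and assume this for the links at singular points of $M'$. Each such link $L$ is compact and connected. It therefore has finitely many pieces, and exactly one of them is regular.

The pieces of $M'$ are locally closed connected quasifolds, and the regular ones are open with dense union. Let $t$ be a point of a singular piece $\cT$, with neighborhood $U$ as in Lemma~\ref{local}. Then $U\setminus\cT$ is the union of the finitely many images of the sets $\Bt\times(0,1)\times\cS$. This gives local finiteness. Each of these images lies in one piece and has all of $U\cap\cT$ in its closure. So for any other piece $\cT'$, the set $\cT\cap\overline{\cT'}$ is open and closed in $\cT$, and it is either empty or equal to $\cT$. Thus we have a decomposition, and by Lemma~\ref{local} it is a stratification.

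The regular part of $U$ is connected, because the regular part of $L$ is. Regular points also have connected regular neighborhoods. Hence every point of $M'$ lies in the closure of exactly one regular piece, and this piece is a locally constant function of the point. This proves (i) and completes the induction.

The remaining assertions follow from Theorems~\ref{pieces} and \ref{form}, Lemma~\ref{conn} and Lemma~\ref{normal}(iii).
\end{proof}

\begin{remark}
When $M$ is compact and connected there are finitely many pieces and a single regular one, as \cite[Definitions~2.1 and 2.3]{B} require. When $G=N$, the singular pieces are orbit type strata of \cite{SL,BaL}, and the remaining orbit type strata are merged into regular pieces, which are orbifolds.
\end{remark}

\section{The stratification: intersection cohomology}

From now on $M$ is one of the spaces of Example~\ref{poly}. Over a face $F$ the stabilizer in $T^d$ is the coordinate subtorus indexed by $I_F$. It meets $N$ in a group of positive dimension exactly when $F$ is singular. The points over $\Int\D$ are dense, so the singular points of $Z$ are those over singular faces. Since $|I_F|$ increases strictly on passing to a smaller face, the singular pieces are the sets $\cT_F=\Phi^{-1}(F)/N$ with $F$ singular. Theorem~\ref{main} therefore contains \cite[Theorem~6.4]{B}.

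For a face $F$, let $\sigma_F$ be the cone spanned by the $X_j$ with $j\in I_F$. Let $\dd_F$ be its linear span and $c_F=\dim\dd_F$. The space $\f=\ann(\dd_F)\subset\dd^*$ is the direction of $F$. The cones $\sigma_F$ form the normal fan $\Sigma$. A singular face has $c_F\ge3$. Fix a scalar product on $\dd^*$, and let $\pi_F$ be the orthogonal projection onto $\aff F$.

Over $\Int\D$ we have $Z=\Int\D\times T^d$, and the tangent space modulo $\n$ is $\dd^*\oplus\dd$. The subspace
\[ \cV_F=\f^\perp\oplus\dd_F \]
has dimension $2c_F$. It is tangent to the fibres of the equivariant retraction onto $\cT_F$ that covers $\pi_F$.

For $U$ open in $\D$, a \emph{form over $U$} is an $N$-invariant form on the regular part of $\Phi^{-1}(U)$ that is annihilated by contraction with $\n$. By the argument of Theorem~\ref{form}, this is the same as a form on the corresponding open subset of the regular stratum. Such a form has \emph{perverse degree at most $k$ along $F$} if each point of $F\cap U$ has a neighborhood over whose interior points the form is annihilated by contraction with any $k+1$ vectors of $\cV_F$.

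\begin{defn}[Intersection cohomology]
Let $I\Omega(U)$ be the complex of forms $\alpha$ over $U$ such that $\alpha$ and $d\alpha$ have perverse degree at most $c_F-1$ along every singular face $F$. We set $IH(M)=H(I\Omega(\D))$.
\end{defn}

This is the de Rham complex of Goresky and MacPherson for the middle perversity \cite{Bry}, applied to basic forms as in the work of Saralegi-Aranguren and Wolak \cite{SW}.

We recall the combinatorial theory. Let $A=S(\dd^*)$, with linear functions in degree $2$, and let $A_\sigma$ be the algebra of polynomial functions on a cone $\sigma$. A bar denotes reduction of a module modulo the linear functions. A fan is topologized by declaring its subfans open. A \emph{minimal extension sheaf} is a sheaf $\cE$ of graded modules over the conewise polynomial functions such that
\begin{equation}\label{axioms}
\cE(0)=\R,\qquad \cE(\sigma)\text{ is free over }A_\sigma,\qquad \overline{\cE(\sigma)}\xrightarrow{\ \sim\ }\overline{\cE(\partial\sigma)}\ \text{ for }\sigma\neq0 .
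\end{equation}
We use the following published results.
\begin{itemize}
\item Such a sheaf exists, is unique up to isomorphism, and lives in even degrees. For a complete fan $\Sigma$, the module $\cE(\Sigma)$ is free over $A$, and one sets $IH(\Sigma)=\overline{\cE(\Sigma)}$ \cite{BBFK,BrL}.
\item If $\Sigma$ is complete of dimension $n$ and $\psi$ is conewise linear and strictly convex, then $\psi^k\colon IH^{n-k}(\Sigma)\to IH^{n+k}(\Sigma)$ is an isomorphism for all $k\geq 0$. The even Betti numbers are then given by Stanley's toric $h$-vector \cite{Ka}.
\end{itemize}
For the normal fan of $\D$ we take $\psi(\xi)=-\min_{\mu\in\D}\langle\mu,\xi\rangle$.

\begin{thm}[Intersection cohomology of $M$]\label{ih}
For every convex polytope $\D$ and every choice of normals and quasilattice, there is a graded isomorphism
\[ IH(M)\cong IH(\Sigma). \]
The symplectic form is cohomologous in $I\Omega(\D)$ to a form of perverse degree zero, and the product with that form corresponds to multiplication by $\psi$. In particular the odd Betti numbers of $IH(M)$ vanish, the even ones form the toric $h$-vector of $\Sigma$, and $[\omega]^k\colon IH^{n-k}(M)\to IH^{n+k}(M)$ is an isomorphism.
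\end{thm}

Two lemmas come first. They provide partitions of unity and homotopies that respect perverse degrees.

\begin{lemma}[Partitions of unity]\label{control}
For every $\delta>0$ there is a smooth mapping $r\colon\dd^*\to\dd^*$, within $\delta$ of the identity on $\D$, such that for every face $F$ we have $r(F)\subset\aff F$, and $r=r\circ\pi_F$ near each point of $F$. Consequently the complexes $I\Omega(U)$, and their subcomplexes of $T^d$-invariant forms, have Mayer--Vietoris sequences.
\end{lemma}

\begin{proof}
Start with the identity and treat the faces in order of increasing dimension. Suppose that the faces in the boundary of $F$ have been treated. For such a face $F'$ we have $\pi_{F'}\pi_F=\pi_{F'}$. So $r=r\circ\pi_F$ holds near all points of $F$ outside a compact subset of $F$.

Choose a cutoff function $\zeta$ equal to $1$ near that subset. Take its support so thin that it projects into $F$ and misses every closed face not containing $F$. Replace $r$ by $\zeta\,(r\circ\pi_F)+(1-\zeta)\,r$. The new mapping has the required property along $F$, and it is unchanged near the faces already treated. It still sends each face into its affine span. It is as close to the old mapping as we like.

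Composing ordinary bump functions with such mappings gives bump functions with arbitrarily small supports whose differentials have perverse degree zero. Multiplication by these preserves $I\Omega$. Locally finite sums and normalization yield partitions of unity of the same kind.
\end{proof}

Let $\cI(U)\subset I\Omega(U)$ be the subcomplex of $T^d$-invariant forms. It is stable under the contractions $\iota_\xi$ for $\xi\in\dd$, because $d\iota_\xi=-\iota_\xi d$ on invariant forms. Let $U_F=\{\mu\in\D:\ell_j(\mu)>0\text{ for }j\notin I_F\}$ be the open star of $F$. Fix $\mu_0\in F$, and for small $\epsilon$ put
\[ O_\epsilon=\{\mu_0+a+b\in\D: a\in\f,\ b\in\f^\perp,\ |a|,|b|<\epsilon\}\subset U_F . \]

\begin{lemma}[Homotopies]\label{homotopy}
\begin{enumerate}
\item[(i)] The inclusion $\cI(U)\subset I\Omega(U)$ is a quasi-isomorphism.
\item[(ii)] The restrictions $\cI(U_F)\to\cI(O_\epsilon)$ and $\cI(U_F\setminus F)\to\cI(O_\epsilon\setminus F)$ are quasi-isomorphisms.
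\item[(iii)] The retraction $\rho(\mu_0+a+b)=\mu_0+b$ lifts equivariantly to $Z$. On $\cI(O_\epsilon)$ and on $\cI(O_\epsilon\setminus F)$, the operator $\rho^*$ is homotopic to the identity, by a homotopy that anticommutes with the $\iota_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a smooth family of equivariant mappings $g_t$, with $t$ in a compact interval, that preserve the faces and send each $\cV_{F'}$ into itself. Pullback by $g_t$ does not raise perverse degrees. Neither does the homotopy operator $\int g_t^*\iota_{\dot g_t}\,dt$; compactness of the interval provides uniform neighborhoods. By the homotopy formula both operators preserve intersection forms. Averaging successively over the circle factors of $T^d$ now proves (i).

For (ii) and (iii) use the homotheties with centre $\mu_0$ and ratio $t\in(0,1]$, and the mappings $\mu_0+a+b\mapsto\mu_0+ta+b$ with $t\in[0,1]$. They preserve every face $F'$ in $U_F$, and they preserve the orthogonal of its direction, which is contained in $\f^\perp$. They lift by
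\begin{equation}\label{lift}
z_j\longmapsto z_j\sqrt{\ell_j(g_t\mu)/\ell_j(\mu)} .
\end{equation}
The lifts are smooth: the ratio equals $t$ or $1$ for $j\in I_F$, and it is a quotient of positive functions for the other $j$. The second family gives (iii). A homothety of small ratio maps $U_F$ into $O_\epsilon$, and its pullback is a homotopy inverse to both restrictions in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ih}]
Let $\xi_i$ be a basis of $\dd$, with dual basis $x^i$. Form the Cartan complex $A\otimes\cI(U)$, with differential $d_D=d-\sum x^i\iota_{\xi_i}$, and call its cohomology $H_D(U)$. A quasi-isomorphism that commutes with the contractions induces one of Cartan complexes, as is seen by filtering by polynomial degree.

For a subfan $\Theta\subset\Sigma$, let $U_\Theta$ be the open set formed by the faces $F$ with $\sigma_F\in\Theta$, and put $\cE(\Theta)=H_D(U_\Theta)$. For $\sigma=\sigma_F$ this gives $\cE(\sigma)=H_D(U_F)$ and $\cE(\partial\sigma)=H_D(U_F\setminus F)$.

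We prove by induction on $c$ that $\cE$ is a minimal extension sheaf on the $c$-skeleton of $\Sigma$. Let $\sigma=\sigma_F$ have dimension $c$, and assume the claim for the $(c-1)$-skeleton.

\smallskip
\emph{Part I: Nonsingular faces.} If $F$ is nonsingular, so are all faces in $U_F$, and no perversity condition is imposed. With $t=s^2$, the lifts \eqref{lift} of the homotheties are smooth up to $s=0$. They retract $\Phi^{-1}(U_F)$ equivariantly onto the orbit $\Phi^{-1}(\mu_0)$. The invariant $\n$-horizontal forms on that orbit make up $\bigwedge\f$, and the Cartan complex $A\otimes\bigwedge\f$ is the Koszul resolution of $A_\sigma$. So $\cE(\sigma)=A_\sigma\cdot1$, and the same holds for all faces of $\sigma$.

For $\sigma\ne0$ it follows that $\cE(\partial\sigma)$ is the algebra of conewise polynomials on the boundary of a simplicial cone. This is a quotient of $A_\sigma$, so \eqref{axioms} holds.

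\smallskip
\emph{Part II: Singular faces.}

\emph{(II,a) Removing the directions along the stratum.} Let $\mathfrak a=\ann(\f^\perp)$, a complement of $\dd_F$ in $\dd$. Each $\vartheta\in\f$ defines a closed invariant form $\sum_j\langle\vartheta,X_j\rangle\,d\varphi_j$. It is $\n$-horizontal, and it is smooth over $U_F$ because its coefficients vanish for $j\in I_F$. It has perverse degree zero along all faces in $U_F$, and its value on $\xi\in\dd$ is $\langle\vartheta,\xi\rangle$.

Wedging with these forms and contracting with $\mathfrak a$ both preserve $\cI$. For $U\subset U_F$ we therefore have an equality of complexes
\[ \cI(U)=\textstyle\bigwedge\f\otimes\cB(U), \]
where $\cB(U)$ consists of the forms annihilated by contraction with $\mathfrak a$. The Cartan complex is the tensor product of the Koszul complex $S(\f)\otimes\bigwedge\f$ with the Cartan complex $A_\sigma\otimes\cB(U)$ of $\dd_F$. Hence
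\[ H_D(U)=H(A_\sigma\otimes\cB(U)), \]
with $A$ acting through $A_\sigma$. By Lemma~\ref{homotopy}(iii), for $U=O_\epsilon$ or $U=O_\epsilon\setminus F$ we may replace $\cB(U)$ by the image of the idempotent $\rho^*$.

\emph{(II,b) Truncation.} Let $\mathcal R=\varinjlim_{\epsilon\to0}\rho^*\cB(O_\epsilon\setminus F)$. The forms in $\rho^*\cB$ are annihilated by contraction with $\f\oplus\mathfrak a$, which is a complement of $\cV_F$. So a nonzero germ of degree $k$ has perverse degree exactly $k$ along $F$.

Forms over $O_\epsilon$ and over $O_\epsilon\setminus F$ live on the same manifold, and the two complexes differ only by the condition along $F$. Thus $\varinjlim\rho^*\cB(O_\epsilon)$ is the truncation $\tau_{\le c-1}\mathcal R$. It consists of all germs of degree less than $c-1$ and the closed germs of degree $c-1$. By Lemma~\ref{homotopy}(ii),
\[ \cE(\sigma)=H(A_\sigma\otimes\tau_{\le c-1}\mathcal R),\qquad \cE(\partial\sigma)=H(A_\sigma\otimes\mathcal R), \]
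and restriction is induced by the inclusion.

\emph{(II,c) The cohomology of the link.} Choose $u$ in the relative interior of $\sigma$. Take coordinates $y_1,\dots,y_c$ on $\dd_F$ with $y_c(u)=1$ and $y_i(u)=0$ for $i<c$. Projection along $u$ maps $\partial\sigma$ onto a complete fan $\Sigma'$ of dimension $c-1$, on which $y_c$ becomes a strictly convex conewise linear function. By induction, $\cE(\partial\sigma)$ is free over $\R[y_1,\dots,y_{c-1}]$, with quotient $IH(\Sigma')$.

Divide the complex $A_\sigma\otimes\mathcal R$ by $y_1,\dots,y_{c-1}$, one at a time. The long exact sequences show that the resulting complex has cohomology $IH(\Sigma')$. Dividing by $y_c$ leaves $\mathcal R$ and gives the exact sequence
\[ IH^{k-2}(\Sigma')\xrightarrow{y_c}IH^k(\Sigma')\to H^k(\mathcal R)\to IH^{k-1}(\Sigma')\xrightarrow{y_c}IH^{k+1}(\Sigma') . \]
By Karu's theorem, $y_c$ is injective on $IH^i(\Sigma')$ for $i\le c-2$, and its cokernel vanishes in degrees $\ge c$. This cokernel is $\overline{\cE(\partial\sigma)}$. Hence the natural mapping is an isomorphism
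\begin{equation}\label{link}
\overline{\cE(\partial\sigma)}\xrightarrow{\ \sim\ }H^{\le c-1}(\mathcal R),
\end{equation}
and both sides live in even degrees.

\emph{(II,d) Minimality.} Filter $A_\sigma\otimes\tau_{\le c-1}\mathcal R$ by polynomial degree. The first page of the spectral sequence is $A_\sigma\otimes H^{\le c-1}(\mathcal R)$. It is even, so the sequence degenerates. Therefore $\cE(\sigma)$ is even and free over $A_\sigma$, and the natural mapping $\overline{\cE(\sigma)}\to H^{\le c-1}(\mathcal R)$ is an isomorphism. That mapping factors through \eqref{link}, which proves \eqref{axioms}.

\smallskip
\emph{Part III: Gluing.} By \eqref{axioms} and Nakayama's lemma, $\cE(\sigma)\to\cE(\partial\sigma)$ is onto. Build a subfan of the $c$-skeleton by adding its $c$-dimensional cones one at a time. If $\Theta=\Theta'\cup\{\sigma\}$, the Mayer--Vietoris sequence splits into
\[ 0\to\cE(\Theta)\to\cE(\Theta')\oplus\cE(\sigma)\to\cE(\partial\sigma)\to0 . \]
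So $\cE(\Theta)$ is the module of compatible families of sections over the cones of $\Theta$. Thus $\cE$ is a sheaf, and the induction is complete.

In particular $H_D(\D)=\cE(\Sigma)$ is free over $A$. Dividing the Cartan complex successively by $x^1,\dots,x^n$ gives $H(\cI(\D))=\overline{\cE(\Sigma)}$. By Lemma~\ref{homotopy}(i), $IH(M)\cong IH(\Sigma)$.

\smallskip
\emph{Part IV: The symplectic class.} Take $r$ as in Lemma~\ref{control}, and regard it as a function on $Z$. Put
\[ \omega_r=\sum_j d(\ell_j\circ r)\wedge d\varphi_j,\qquad \alpha=\sum_j\langle\mu-r,X_j\rangle\,d\varphi_j . \]
The function $\ell_j\circ r$ vanishes near the $j$-th closed facet, and $|z_j|^2d\varphi_j$ is smooth. So both forms are smooth. They are invariant and $\n$-horizontal, and $\omega-\omega_r=d\alpha$. Since $c_F-1\geq2$ for singular faces, $\omega$ and $\alpha$ are intersection forms.

Near $\mu_0\in F$, the function $r-\mu_0$ takes values in $\f$ and is constant along $\f^\perp$. Hence $\alpha_0=\sum_j\langle r-\mu_0,X_j\rangle\,d\varphi_j$ and $d\alpha_0=\omega_r$ have perverse degree zero along all faces meeting a small $O_\epsilon$. So multiplication by $\omega_r$ preserves intersection forms.

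We have $\iota_\xi\omega_r=-d\langle r,\xi\rangle$. Thus $\omega_r-r$ is $d_D$-closed, where $r$ is viewed as a function with values in $\dd^*\subset A$. Over $O_\epsilon$,
\[ \omega_r-r=-\mu_0+d_D\alpha_0 . \]
It follows that $\omega_r-r$ acts on $\cE(\sigma_F)=H_D(O_\epsilon)$ as the linear function $-\mu_0$, which coincides with $\psi$ on $\sigma_F$. So it acts as $\psi$ on $\cE(\Sigma)$, and $\omega_r$ acts as $\psi$ on the reduction. The last sentence of the theorem now follows from \cite{Ka}.
\end{proof}

\noindent\textbf{Example~\ref{poly} resumed.}
Let $\D$ be the regular icosahedron, which is neither simple nor rational. The space $M$ has dimension $6$ and twelve singular points. At each of them the fan $\Sigma'$ has five rays, so by \eqref{link} the local intersection cohomology has dimensions $1$ and $2$ in degrees $0$ and $2$. Globally, $IH(M)$ has dimensions $1,17,17,1$ in degrees $0,2,4,6$. Theorem~\ref{ih} applies equally to the polytopes of Perles, whose combinatorial types have no rational realization \cite{Zi}. For these there is no projective toric variety with the same face lattice.

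\medskip
\noindent\textbf{Example~\ref{grass} resumed.}
The fixed points of $N$ are the six coordinate planes, and only $x=\langle e_1,e_4\rangle$ lies in $Z$. There $K=T^4$, $H=N$, $\p=0$ and $W=\C^4$. Two weights, $a_2-a_1$ and $a_3-a_1$, are positive, and the other two, $a_2-a_4$ and $a_3-a_4$, are negative. So $M$ is a compact six-dimensional symplectic quasifold away from one conical point, whose link is the quasifold $(S^3\times S^3)/\R$. The orbits of $D$ have dimension at most two, so the residual action is not toric.

\end{document}
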